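\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fe}{\mathfrak e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

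\title{\bfseries Sharp Flocking Thresholds in the Cucker--Smale Model
with Matrix-Valued Communication Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Cucker--Smale dynamics in which the communication weight is a
symmetric positive matrix, bounded below by a power $|x|^{-\beta}$ of the
distance at infinity. Velocities then obey no maximum principle. For general
kernels of this kind, flocking estimates that are uniform in the number of
agents were known for $\beta<2/3$, while the scalar theory covers
$\beta\le1$. We determine the exact range in two classes. If the kernel is
comparable to the scalar weight, with an arbitrary ratio of eigenvalues,
every bounded initial configuration flocks exponentially for all
$\beta\le1$. If the kernel is only bounded above, the same is true for
$\beta\le2/3$, and this exponent is optimal: for every $\beta>2/3$ we
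construct a smooth convolution kernel in three dimensions and a countably
atomic solution whose velocity variance does not tend to zero. The positive
results apply to particle, kinetic and pressureless hydrodynamic solutions.
The main new tool is an interaction functional, defined by a convex
clustering problem, which propagates high velocity moments in the absence of
a maximum principle.
\end{abstract}

\section{Introduction}

\subsection{From scalar weights to matrix-valued kernels}
In the model of Cucker and Smale \cite{CS}, each agent relaxes its velocity
toward those of the others at the scalar rate
\begin{equation}\label{eq:psi}
\psi(r)=(1+r^2)^{-\beta/2},\qquad \beta\ge0,
\end{equation}
where $r$ is their distance. For $\beta\le1$ every bounded configuration
flocks: its diameter stays bounded and its velocities converge
exponentially. The constants do not depend on the number of agents, so the
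result also holds for the kinetic and hydrodynamic descriptions; see
\cite{HT,HL,CFRT,T21}.

This article concerns the system
\begin{equation}\label{eq:particles}
\dot x_j=v_j,\qquad
\dot v_j=\frac1N\sum_{l=1}^N\Phi_{jl}\,(v_l-v_j),
\end{equation}
and its continuum versions, where $\Phi_{jl}=\Phi_{lj}$ is a symmetric
positive $d\times d$ \emph{matrix}. Such kernels arise in the anticipation
dynamics of Shu and Tadmor \cite{ST}. They also describe agents that respond
differently to longitudinal and transverse relative motion, as in
\begin{equation}\label{eq:example}
\Phi_{jl}=\Phi(x_j-x_l),\qquad
\Phi(y)=\psi(|y|)\Big(\Id+k\,\frac{y\otimes y}{1+|y|^2}\Big),\qquad k>-1 .
\end{equation}
For constants $0<\lambda\le\Lambda$ we distinguish \emph{bounded} kernels,
\begin{equation}\label{eq:B}\tag{B}
\lambda\,\psi(|x-x'|)\,\Id\le\Phi\le\Lambda\,\Id,
\end{equation}
from \emph{comparable} kernels, such as \eqref{eq:example},
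\begin{equation}\label{eq:C}\tag{C}
\lambda\,\psi(|x-x'|)\,\Id\le\Phi\le\Lambda\,\psi(|x-x'|)\,\Id .
\end{equation}
Here $x,x'$ are the positions of the two agents. Clearly \eqref{eq:C}
implies \eqref{eq:B}.

Momentum is still conserved and kinetic energy is still dissipated. However,
an agent is no longer accelerated toward the velocity of its partner. The
convex hull of the velocities may grow, and convex velocity moments other
than the energy need not decrease. For fixed $N$ this is harmless, since the
energy bounds each velocity with a constant of order $\sqrt N$. For large
crowds it is the central difficulty. A very small fraction of the agents
could collect the energy and carry it beyond the reach of the others.

\subsection{Previous results for matrix-valued kernels}
Shu and Tadmor \cite[Proposition~3.1]{ST} proved alignment, uniformly in
$N$, for bounded kernels with $\beta<2/3$. Tadmor
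\cite[Proposition~5.6 of the arXiv version]{T23} obtained the same range for
strong solutions of the pressureless hydrodynamic system; see also the
survey \cite[Section~2]{T21}. The exponent has a simple origin. The squared
speed of one agent grows at most linearly in time, so the diameter $D(t)$ is
$O(t^{3/2})$, and $\int^\infty t^{-3\beta/2}\dd t$ must diverge. These works
leave the range $2/3\le\beta\le1$ undecided. We know of no later result that
covers it, either under \eqref{eq:B} or under \eqref{eq:C}.

Kernels that are Hessians of a potential are special, because the system
then reduces to first order; see \cite{PP}. Jond \cite{Jond} studies finite
systems with state-dependent directional gates. Shvydkoy \cite{Shv} extends
the flocking theorem to rough scalar kernels by proving a weak maximum
principle. Neither a first-order reduction nor a maximum principle is
available in the classes above.

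Also related is the work of Markou \cite{Markou} on scalar weights and
noncompact data, where the classical diameter argument fails for a different
reason. Markou splits the force on a single characteristic into a damping
exerted by the bulk and a forcing that is integrable in time. A high
velocity moment makes the part of the flock outside the bulk negligible,
which is what gives integrability. We use a version of this damping and
forcing estimate (Lemma~\ref{lem:char}), and a high moment also appears in
our argument. In the scalar model
the high moment is propagated for free, by convexity. For matrix kernels,
propagating it is the main problem.

\subsection{Main results and method}
Our first result is that comparable kernels behave exactly like scalar ones.
Under \eqref{eq:C} with $0\le\beta\le1$, in every dimension and for every
ratio $\Lambda/\lambda$,
\begin{equation}\label{eq:intro-flock}
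\sup_{t\ge0}\max_{j,l}|x_j-x_l|\le C,\qquad
\max_{j,l}|v_j-v_l|\le Ce^{-ct},
\end{equation}
with constants independent of $N$. No regularity of the kernel is assumed.
For $\beta>1$ this fails already for two agents and a scalar weight.

Our second result is that \eqref{eq:intro-flock} holds under \eqref{eq:B}
for $\beta\le2/3$, including the endpoint. This is a short bootstrap of the
argument in \cite{ST}.

Our third result shows that $2/3$ is the true threshold under \eqref{eq:B}.
For every $\beta>2/3$ and $d\ge3$ there are a smooth convolution kernel and
a countably atomic solution with bounded initial data whose velocity
variance stays bounded below. The same holds for $d=2$ with time-dependent
matrices. Symmetric atomic satellites around a central mass also appear
in \cite{Markou}. Here the satellites start in a bounded set and pass the
energy on to ever smaller masses through almost elastic interactions.

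Most of the work goes into the first result. Slow agents damp fast ones, so
a high moment can only grow through interactions among fast agents. These
have small total mass, and we show that they dissipate very little among
themselves. If two of them have clearly different velocities, they separate
before they can interact much. An interaction potential in the spirit of
Glimm \cite{Glimm} and Bony \cite{Bony} records this; a related corrector
for alignment models appears in \cite{DS}. If their velocities are close,
they may interact for a long time, but they have little relative energy to
lose. We combine the two effects in one functional, obtained by adding the
interaction potential to the objective of sum-of-norms clustering
\cite{HJBV} and minimizing. Its analysis uses level-set comparisons that are
standard in total variation minimization \cite{CD}. Convex envelopes play a
related role for scalar alignment on the line \cite{LT}.

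Section~\ref{sec:setting} states the flocking theorems.
Section~\ref{sec:char} contains the estimates along characteristics and
treats bounded kernels. Section~\ref{sec:cluster} introduces the clustering
functional, Section~\ref{sec:moments} uses it to propagate moments, and
Section~\ref{sec:proof} treats comparable kernels. Section~\ref{sec:sharp}
states and proves the sharpness theorem. Section~\ref{sec:discussion} lists
open problems.

\section{Setting and main theorems}\label{sec:setting}
We regard $\psi$ as an even function on $\R$ and write
$\Psi(r)=\int_0^r\psi(s)\dd s$ for its odd primitive.

\begin{definition}[Lagrangian solutions]
Let $(\Omega,\mu)$ be a probability space of labels. A solution consists of
jointly measurable maps $\mathbf X_t(z),\mathbf V_t(z)\in\R^d$ and
$\Phi_t(z,z')\in\R^{d\times d}$, bounded on bounded time intervals, with
$\Phi_t(z,z')=\Phi_t(z',z)=\Phi_t(z,z')^\top$. For every $z$ the trajectory
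is locally absolutely continuous and satisfies, for almost every $t$,
\begin{equation}\label{eq:model}
\dot{\mathbf X}_t(z)=\mathbf V_t(z),\qquad
\dot{\mathbf V}_t(z)=\int\Phi_t(z,z')
\big(\mathbf V_t(z')-\mathbf V_t(z)\big)\dd\mu(z').
\end{equation}
Conditions \eqref{eq:B} and \eqref{eq:C} are understood with
$\Phi=\Phi_t(z,z')$, $x=\mathbf X_t(z)$ and $x'=\mathbf X_t(z')$.
\end{definition}

A finite set $\Omega$ gives \eqref{eq:particles}. Taking for $\mu$ a
compactly supported initial distribution in phase space gives the
characteristics of the kinetic equation. Taking for $\mu$ a compactly
supported initial density $\rho_0$ of unit mass gives the particle paths of
a strong solution of
\begin{equation}\label{eq:euler}
\partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,\qquad
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u
=\int\Phi(x,x')\big(\mathbf u(x')-\mathbf u(x)\big)\rho(x')\dd x' .
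\end{equation}
Our estimates hold for every solution. If $\Phi$ is a locally Lipschitz
function of the positions satisfying \eqref{eq:B}, then \eqref{eq:model} has
a unique solution for bounded data by Picard iteration, and it is global by
\eqref{eq:crude} below.

The mean velocity $v_c=\int\mathbf V_t\dd\mu$ is constant. Let $X_t,V_t$ be
the positions and velocities with their means subtracted. They again solve
\eqref{eq:model}. Primes denote evaluation at $z'$ or $z''$, and we set
\begin{gather*}
W=V-V',\qquad \fe=W\cdot\Phi W,\\
\cV(t)=\int|V_t|^2\dd\mu,\qquad U(t)=\sup_z|V_t(z)|,\qquad
D(t)=\sup_{z,z'}|X_t(z)-X_t(z')| .
\end{gather*}
Integrals with no measure indicated are taken against $\mu$ or
$\mu\otimes\mu$.

\begin{theorem}[Flocking for comparable kernels]\label{thm:comparable}
Let $d\ge1$ and $0\le\beta\le1$. Every solution satisfying \eqref{eq:C}
obeys
\begin{equation}\label{eq:flock}
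D(t)\le C,\qquad U(t)\le Ce^{-ct}\qquad(t\ge0).
\end{equation}
The constants $C,c>0$ depend only on $d,\beta,\lambda,\Lambda$ and on upper
bounds for $D(0)$ and $U(0)$.
\end{theorem}

\begin{theorem}[Flocking for bounded kernels]\label{thm:bounded}
Let $d\ge1$ and $0\le\beta\le2/3$. Every solution satisfying \eqref{eq:B}
obeys \eqref{eq:flock}, with the same dependence of the constants.
\end{theorem}

\begin{corollary}[Limiting spatial profile]\label{cor:profile}
Under either theorem there is a bounded map $X_\infty$ with
$\sup_z|X_t(z)-X_\infty(z)|\le Ce^{-ct}$. In particular, the centered
spatial distribution converges exponentially in every Wasserstein distance.
\end{corollary}

\begin{remark}
Both ranges are optimal. For $\beta>1$, take two agents of mass $1/2$ on a
line with $\Phi=\psi$. Their relative position $y$ and relative velocity $w$
conserve $w+\Psi(y)$. Since $\Psi$ is bounded, $w$ does not tend to zero if
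$w(0)$ is large. For Theorem~\ref{thm:bounded}, see Theorem~\ref{thm:sharp}.
\end{remark}

\section{Velocity dissipation and control along characteristics}
\label{sec:char}
By symmetry of the kernel, every bounded measurable $\Xi:\Omega\to\R^d$
satisfies
\begin{equation}\label{eq:sym}
\int\Xi\cdot\dot V=-\frac12\iint(\Xi-\Xi')\cdot\Phi W .
\end{equation}

\begin{lemma}[Energy estimates]
Under \eqref{eq:B},
\begin{gather}
\dot\cV=-\iint\fe\le-2\lambda\psi(D)\cV,\label{eq:energy}\\
2V\cdot\Phi(V'-V)\le\frac\Lambda2|V'|^2,\qquad
U(t)^2\le U(0)^2+\frac\Lambda2\int_0^t\cV(s)\dd s .\label{eq:crude}
\end{gather}
\end{lemma}
\begin{proof}
Take $\Xi=2V$ in \eqref{eq:sym} and use $\iint|W|^2=2\cV$. The first
inequality in \eqref{eq:crude} follows by expanding
$(V'-2V)\cdot\Phi(V'-2V)\ge0$. Integrating it in $z'$ and in time gives the
second.
\end{proof}

The next lemma is the damping and forcing estimate of
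\cite[Section~5]{Markou}, written for the functional of Ha and Liu
\cite{HL}. It uses no maximum principle.

\begin{lemma}[Damping against integrable forcing]\label{lem:char}
Under \eqref{eq:B}, for $0\le s\le t$,
\begin{equation}\label{eq:char}
U(t)+\frac\lambda2\Psi(D(t))\le U(s)+\frac\lambda2\Psi(D(s))
+\Lambda\int_s^t\sqrt{\cV(r)}\dd r .
\end{equation}
If $D\le D_\infty$ for all time, then
$U(t)\le U(0)(1+\Lambda t)e^{-\lambda\psi(D_\infty)t}$.
\end{lemma}
\begin{proof}
Write $\dot V=-(\int\Phi\dd\mu')V+\int\Phi V'\dd\mu'$. Along each
characteristic,
\[
\frac{\mathrm d}{\mathrm dt}|V|\le-\lambda\psi(D)|V|+\Lambda\sqrt\cV .
\]
Integrate over a short interval with the integrating factor and take the
supremum over labels. This shows that the locally Lipschitz function $U$
satisfies the same inequality almost everywhere. Also
\begin{equation}\label{eq:PsiD}
\frac{\mathrm d}{\mathrm dt}\Psi(D)\le2\psi(D)U .
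\end{equation}
Adding $\lambda/2$ times \eqref{eq:PsiD} proves \eqref{eq:char}. If
$D\le D_\infty$, then $\sqrt{\cV(t)}\le U(0)e^{-\lambda\psi(D_\infty)t}$ by
\eqref{eq:energy}, and Gr\"onwall's lemma gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Since $\cV\le U(0)^2$, \eqref{eq:crude} gives $U\le C(1+t)^{1/2}$ and
$D\le C(1+t)^{3/2}$. As $\beta\le2/3$, we get $\psi(D)\ge c/(1+t)$. By
\eqref{eq:energy}, $\cV\le C(1+t)^{-\sigma}$ for some $\sigma\in(0,1)$.
Returning to \eqref{eq:crude}, we find $D\le C(1+t)^{(3-\sigma)/2}$, hence
$\psi(D)\ge c(1+t)^{-1+\sigma/3}$ and
\[
\cV(t)\le C\exp[-c(1+t)^{\sigma/3}] .
\]
The forcing in \eqref{eq:char} is therefore integrable. Since $\Psi$ is
unbounded, $D$ is bounded, and Lemma~\ref{lem:char} completes the proof.
\end{proof}

For comparable kernels we need one more elementary fact.

\begin{lemma}[Slow agents damp fast agents]\label{lem:slow}
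Assume \eqref{eq:C} and put $A=1+2\sqrt{\Lambda/\lambda}$. If
$|V'|\le|V|/A$, then $|V'\cdot\Phi W|\le\fe/2$, and consequently
$V\cdot\Phi W\ge\fe/2$.
\end{lemma}
\begin{proof}
We have $|W|\ge(A-1)|V'|$, so
$V'\cdot\Phi V'\le\frac\lambda4\psi(|X-X'|)|W|^2\le\fe/4$. Apply the
Cauchy--Schwarz inequality for the form $\Phi$.
\end{proof}

\section{A clustering functional}\label{sec:cluster}
This section is static and one-dimensional. Throughout
Sections~\ref{sec:cluster}--\ref{sec:proof} we assume $0\le\beta\le1$, so
that $\psi(r/2)\le2\psi(r)$.

\begin{lemma}[Three-point inequality]\label{lem:three}
Let $\xi,\xi',\xi''\in\R$, and suppose that $\Psi$ is at most $P$ at each of
their mutual distances. Put $\Delta=|\Psi(\xi-\xi'')-\Psi(\xi'-\xi'')|$.
Then $\Delta\le2P$ and
\[
\psi(\xi-\xi')\,\Delta\le
4P\min\{\psi(\xi-\xi'),\psi(\xi-\xi''),\psi(\xi'-\xi'')\}.
\]
\end{lemma}
\begin{proof}
The bound $\Delta\le2P$ is clear and handles the first entry of the minimum.
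Let $r=|\xi-\xi'|$ and $r_1=\max\{|\xi-\xi''|,|\xi'-\xi''|\}$. If
$r\ge r_1/2$, then $\psi(r)\Delta\le4P\psi(r_1)$. If $r<r_1/2$, the interval
between $\xi-\xi''$ and $\xi'-\xi''$ stays at distance at least $r_1/2$ from
zero. Hence $\Delta\le2r\psi(r_1)$, and we use $r\psi(r)\le\Psi(r)\le P$.
\end{proof}

Let $\omega$ be a measure on $\Omega$ of total mass at most $m$. Let
$\xi,s:\Omega\to\R$ be bounded and measurable, with $\Psi(|\xi-\xi'|)\le P$
for all pairs of labels, where $P>0$. Later $\xi$ and $s$ will be one
coordinate of the position and of the velocity. Given $M>0$, set
\begin{equation}\label{eq:h}
\gamma=16MP,\qquad h(y,q)=\gamma|q|-M\Psi(y)\,q .
\end{equation}
For the values of $y$ that occur, $0\le h(y,q)\le2\gamma|q|$, and $h$ is
$2\gamma$-Lipschitz in $q$. Define
\begin{equation}\label{eq:I}
I(u)=\frac12\int(s-u)^2\dd\omega
+\frac12\iint h(\xi-\xi',u-u')\dd\omega\dd\omega' .
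\end{equation}
This functional is nonnegative, continuous, strictly convex and coercive on
$L^2(\omega)$. It therefore has a unique minimizer $u$. The term
$\gamma|u-u'|$ tends to merge agents with nearby velocities into clusters on
which $u$ is constant. The term containing $\Psi$ is the interaction
potential. We also put
\begin{equation}\label{eq:phi}
\phi(z)=\min_{q\in\R}\Big\{\frac12(s(z)-q)^2
+\int h(\xi(z)-\xi'',q-u'')\dd\omega''\Big\}.
\end{equation}

\begin{lemma}[Properties of the minimizer]\label{lem:min}
The following hold, the pointwise statements $\omega$-almost everywhere.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|s-u|\le2\gamma m$.
\item The minimum in \eqref{eq:phi} is attained at $q=u(z)$, and
\[
|\phi-\phi'|\le2\gamma m|s-s'|
+M\int\Delta\,\big(|u-u''|+|u'-u''|\big)\dd\omega'' .
\]
\item We have
\[
\iint\psi(\xi-\xi')(s-s')(u-u')\dd\omega\dd\omega'\ge
\frac12\iint\psi(\xi-\xi')(u-u')^2\dd\omega\dd\omega' .
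\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: level sets.}
Put $b=\int\Psi(\xi-\xi')\dd\omega'$ and $\nu=s+Mb$. Since $\Psi$ is odd,
$I(u)$ equals
\[
\frac12\int(\nu-u)^2\dd\omega+\frac\gamma2\iint|u-u'|\dd\omega\dd\omega'
\]
up to a constant. For $\ell\in\R$ let $E_\ell=\{u>\ell\}$ and
$H(\ell)=\omega(E_\ell^c)-\omega(E_\ell)$. The function $H$ is nondecreasing
and right-continuous.

Let $F\subset E_\ell$ be measurable, and compare $u$ with $u-\tau\one_F$ as
$\tau\downarrow0$. For $z\in F$, the right derivative of $|u-u'-\tau|$ is
$-1$ if $z'\in E_\ell^c$, and is at most $1$ if $z'\in E_\ell\setminus F$.
Hence
\[
0\le\int_F(\nu-u)\dd\omega
+\gamma\,\omega(F)\big[-\omega(E_\ell^c)+\omega(E_\ell)-\omega(F)\big].
\]
For $F\subset E_\ell^c$ we use $u+\tau\one_F$ in the same way. Thus
\begin{equation}\label{eq:level}
\pm\int_F\big(\nu-u-\gamma H(\ell)\big)\dd\omega\ge\gamma\,\omega(F)^2,
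\end{equation}
with the plus sign for $F\subset E_\ell$ and the minus sign for
$F\subset E_\ell^c$. Applying this for all rational $\ell$ gives
\begin{equation}\label{eq:EL}
\gamma H(u-)\le\nu-u\le\gamma H(u)\qquad\omega\text{-a.e.},
\end{equation}
where $H(u-)$ is the left limit.

\emph{Step 2: proof of \textup{(i)} and \textup{(ii)}.}
By \eqref{eq:EL}, $|\nu-u|\le\gamma m$. Also $M|b|\le\gamma m$, which proves
(i). The subdifferential of $q\mapsto\int|q-u''|\dd\omega''$ is
$[H(q-),H(q)]$. So \eqref{eq:EL} is the optimality condition in
\eqref{eq:phi} at $q=u(z)$. Testing the definition of $\phi'$ with
$q=u+s'-s$ gives
\[
\phi'\le\phi+2\gamma m|s-s'|+M\int\Delta\,|u-u''|\dd\omega'' .
\]
Exchanging $z$ and $z'$ completes the proof of (ii).

\emph{Step 3: little mass lies near a cut.}
Fix $\ell$, and put $\nu_\ell=\ell+\gamma H(\ell)$ and
$\delta=|\nu-\nu_\ell|$. By \eqref{eq:level}, $\nu\ge\nu_\ell$ almost
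everywhere on $E_\ell$, $\nu\le\nu_\ell$ almost everywhere on $E_\ell^c$,
and $\int_F\delta\dd\omega\ge\gamma\omega(F)^2$ whenever $F$ lies on one
side. Therefore
\begin{equation}\label{eq:thin}
\omega(E_\ell\cap\{\delta\le r\})\le r/\gamma,\qquad
\omega(E_\ell^c\cap\{\delta\le r\})\le r/\gamma\qquad(r\ge0).
\end{equation}

We estimate the integral of $\psi(\xi-\xi')\Delta$ over
$(z,z',z'')\in E_\ell\times E_\ell^c\times\Omega$. Where $z''\in E_\ell^c$,
Lemma~\ref{lem:three} bounds the integrand by
$4P\min\{\psi(\xi-\xi'),\psi(\xi-\xi'')\}$. This bound is symmetric in
$z',z''$. At the cost of a factor two we may assume $\delta''\le\delta'$,
and then integrate out $z''$ using \eqref{eq:thin}. The contribution is at
most
\[
\frac{8P}\gamma\int_{E_\ell}\int_{E_\ell^c}
\psi(\xi-\xi')\,\delta'\dd\omega'\dd\omega .
\]
Where $z''\in E_\ell$, we use the bound
$4P\min\{\psi(\xi-\xi'),\psi(\xi''-\xi')\}$, which is symmetric in $z,z''$.
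This gives the same expression with $\delta$ in place of $\delta'$. Now
$\delta+\delta'=\nu-\nu'$, $|b-b'|\le\int\Delta\dd\omega''$, and
$8MP/\gamma=1/2$. Hence
\begin{equation}\label{eq:cut}
M\int_{E_\ell}\int_{E_\ell^c}\psi(\xi-\xi')|b-b'|\dd\omega'\dd\omega
\le\frac12\int_{E_\ell}\int_{E_\ell^c}
\psi(\xi-\xi')(\nu-\nu')\dd\omega'\dd\omega .
\end{equation}

\emph{Step 4: proof of \textup{(iii)}.}
Integrate \eqref{eq:cut} in $\ell$, using
$(u-u')_+=\int\one_{\{u>\ell\ge u'\}}\dd\ell$. Since
$s-s'=\nu-\nu'-M(b-b')$, the left side of (iii) is at least
\[
\frac12\iint\psi(\xi-\xi')(\nu-\nu')(u-u')\dd\omega\dd\omega' .
\]
If $u>u'$, then $H(u-)\ge H(u')$, so \eqref{eq:EL} gives
$\nu-\nu'\ge u-u'$. This proves (iii).
\end{proof}

\section{Propagation of high velocity moments}\label{sec:moments}
We shall apply the estimates of this section to rescaled velocities. We
therefore consider, on an interval $[0,T]$, the slightly more general system
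\begin{equation}\label{eq:scaled}
\dot X=\theta(t)V,\qquad \dot V=\int\Phi\,(V'-V)\dd\mu',
\end{equation}
where $\theta$ is continuous and $\theta\ge\theta_0>0$. We assume
\eqref{eq:C}, and that $\Psi(D(t))\le P$ on $[0,T]$ for some $P>0$. The
energy and the dissipation of the agents faster than $k$ are measured by
\[
Y(k)=\sup_{t\le T}\int_{\{|V|>k\}}|V|^2
+\int_0^T\!\!\iint_{\{\max(|V|,|V'|)>k\}}\fe\dd t .
\]
In this section all constants depend only on $d,\lambda,\Lambda$.

\begin{proposition}[Exponential gain in the velocity tail]\label{prop:gain}
Let $B=4A$. There are $c_1,C_1>0$ with the following property. If
$|V_0|\le1$, $p\ge2$, and
\begin{equation}\label{eq:small}
p^6P\,Y(1)\le c_1\theta_0,
\end{equation}
then $Y(B)\le C_1p^2\,2^{-p}\,Y(1)$.
\end{proposition}

We first introduce the weights. Fix a smooth nondecreasing function $\zeta$
that vanishes exactly on $[0,1]$ and equals $1$ on $[2,\infty)$. Put $R=2A$
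and, for $r=|v|$,
\[
\rho(v)=\big(1+(r/R)^p\big)\one_{\{r>1\}},\qquad
\chi(v)=\zeta(r)^2\rho(v).
\]
Both are nondecreasing in $r$, and $\chi$ is smooth. Let $G$ be the radial
function with $G(0)=0$ and $\nabla G(v)=\chi(v)v$. We have
\begin{gather}
\sup_{|\tilde v|\le|v|}|\nabla^j\chi(\tilde v)|\le
Cp^j\frac{\rho(v)}{|v|^j}\quad(j=1,2,\ |v|>1),\qquad
|\nabla\chi|\le Cp\sqrt{\chi\rho},\label{eq:weights}\\
\rho(v)|v|^2\le4p\,G(v)+2|v|^2\one_{\{|v|>1\}} .\label{eq:Glower}
\end{gather}
For \eqref{eq:weights}, differentiate directly, and note that $r^{p-j}$ is
nondecreasing and $\rho(v)\ge|v|^j/R^2$ for $|v|>1$. For \eqref{eq:Glower},
use $\rho\le2$ when $r\le R$, and
$G\ge\int_2^r(r'/R)^pr'\dd r'\ge r^2(r/R)^p/(4p)$ when $r>R$.

Below, $\chi,\rho$ are evaluated at $V$ and $\chi',\rho'$ at $V'$. Define
\begin{gather*}
\cE(t)=\int_0^t\!\!\iint\max(\rho,\rho')\,\fe,\qquad
\cR(t)=\int_0^t\!\!\iint_{\{\min(|V|,|V'|)\ge2\}}\max(\chi,\chi')\,\fe,\\
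m(t)=2Y(1)+4p\sup_{t'\le t}\int G(V_{t'}) .
\end{gather*}
Thus $\cE$ is the weighted dissipation involving at least one fast agent,
and $\cR$ is the part involving two. Both are finite. The function $m$ is
continuous and nondecreasing, and $\int\rho|V_t|^2\le m(t)$ by
\eqref{eq:Glower}.

\begin{lemma}[Moment balance]\label{lem:balance}
If $|V_0|\le1$, then
\[
\int G(V_t)+\frac14\cE(t)\le C_2\,p\,\big(Y(1)+\cR(t)\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:sym}, $\frac{\mathrm d}{\mathrm dt}\int G(V)=-\frac12\iint\Gamma$,
where
\[
\Gamma=(\chi V-\chi'V')\cdot\Phi W=\chi\fe+(\chi-\chi')\,V'\cdot\Phi W .
\]
By symmetry we may assume $|V|\ge|V'|$. If $|V|\le1$, then $\Gamma=0$.
Otherwise \eqref{eq:weights} and \eqref{eq:C} give $\Gamma\ge-Cp\rho\fe$.
If $|V'|\le|V|/A$, Lemma~\ref{lem:slow} gives the better bound
$\Gamma\ge\chi\fe/2$. When $|V|\le R$ we have $\rho\le2$. When $|V|>R$ we
have $\rho=\chi$, and either $|V'|\le|V|/A$ or $|V'|>2$. In all cases,
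\[
\Gamma\ge\tfrac12\rho\fe-Cp\,\fe\one_{\{|V|>1\}}
-Cp\,\chi\fe\one_{\{|V'|\ge2\}} .
\]
Integrate, using $G(V_0)=0$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}[Fast agents dissipate little among themselves]\label{lem:key}
There are $c_0,C_3>0$ with the following property. Let $|V_0|\le1$,
$\sigma\ge1$, $M=\sigma/\theta_0$ and $\gamma=16MP$. If $t_*\le T$ and
$p^2\gamma\,m(t_*)\le c_0$, then
\[
\cR(t_*)\le C_3\big(\sigma^{-1}+p^2\gamma\,m(t_*)\big)\,\cE(t_*).
\]
\end{lemma}
\begin{proof}
Write $m=m(t_*)$ and $\varepsilon=\gamma m$, and take $c_0\le1$. For
$t\le t_*$ put $\omega_t=\chi(V_t)\mu$ and $S_t=\{|V_t|>1\}$. Then
\begin{equation}\label{eq:masses}
\mu(S_t)\le m,\qquad\omega_t(\Omega)\le m,\qquad\int|V_t|\dd\omega_t\le m .
\end{equation}

\emph{Step 1: the functional and its derivative.}
For $i=1,\dots,d$, let $I_t^i$ be the functional \eqref{eq:I} with
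$\omega=\omega_t$, $\xi=X_t^i$ and $s=V_t^i$. Let $u^i_t$ be its minimizer,
extended by $V_t^i$ outside $S_t$, and let $\phi^i_t$ be given by
\eqref{eq:phi}. Set $u=(u^1,\dots,u^d)$ and
\[
\cF(t)=\sum_i\min I_t^i,\qquad
\cQ(t)=\sum_i\iint\psi(X^i-X'^i)(u^i-u'^i)^2\dd\omega\dd\omega' .
\]
We have $\cF\ge0$, and $\cF(0)=0$ because $\omega_0=0$. By
Lemma~\ref{lem:min}(i), $|V-u|\le2\sqrt d\,\varepsilon$, so the minimizers
are uniformly bounded.

For a fixed bounded function $\tilde u$, the map $t\mapsto I^i_t(\tilde u)$
is Lipschitz, uniformly over bounded sets of $\tilde u$. Hence
$t\mapsto\min I_t^i$ is Lipschitz. For almost every $t$, the equations
\eqref{eq:scaled} hold at time $t$ for almost every label. At such a time
$I^i_t(\tilde u)$ is differentiable for every bounded $\tilde u$, by
dominated convergence. The function $t'\mapsto\min I^i_{t'}-I^i_{t'}(u^i_t)$
has a maximum at $t'=t$. We may therefore differentiate $\cF$ with $u$ held
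fixed. For almost every $t$ this gives $\dot\cF=J_1+J_2+J_3$, where
\begin{align*}
J_1&=\int\chi\,(V-u)\cdot\dot V,\\
J_2&=-\frac{M\theta}2\sum_i\iint\psi(X^i-X'^i)\,W^i\,(u^i-u'^i)
\dd\omega\dd\omega',\\
J_3&=\sum_i\int\phi^i\,\nabla\chi(V)\cdot\dot V .
\end{align*}
The term $J_3$ comes from differentiating the measure $\omega_t$. To
identify its integrand we used that the minimum in \eqref{eq:phi} is
attained at $u^i$, and that $\nabla\chi=0$ outside $S_t$.

Since $M\theta\ge\sigma$, Lemma~\ref{lem:min}(iii) gives
\begin{equation}\label{eq:J2}
J_2\le-\frac\sigma4\cQ .
\end{equation}
To $J_1$ and $J_3$ we apply \eqref{eq:sym}. The resulting integrands are
symmetric, so we order each pair by $|V|\ge|V'|$. They vanish unless
$|V|>1$. We abbreviate $\bar\psi=\psi(|X-X'|)$, and note that
\begin{equation}\label{eq:Qlower}
\bar\psi\le\psi(X^i-X'^i),\qquad
\iint\chi\chi'\,\bar\psi\,|u-u'|^2\le\cQ .
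\end{equation}

\emph{Step 2: the term $J_1$.}
We have
\[
\chi(V-u)-\chi'(V'-u')=\chi'W-\chi'(u-u')+(\chi-\chi')(V-u).
\]
The last vector has length at most $Cp\varepsilon\rho|W|$ by
\eqref{eq:weights}. Since $\chi'\le\chi$ and $\rho\ge1$, Young's inequality
gives
\[
\chi'\,|(u-u')\cdot\Phi W|\le\frac\sigma4\chi\chi'\bar\psi|u-u'|^2
+\frac C\sigma\rho\,\fe .
\]
Consequently
\begin{equation}\label{eq:J1}
J_1\le-\frac12\iint\min(\chi,\chi')\,\fe+\frac\sigma8\cQ
+C(\sigma^{-1}+p\varepsilon)\dot\cE .
\end{equation}

\emph{Step 3: the term $J_3$.}
Fix $i$. We drop the index from $\phi^i$ and $u^i$ in this step, and write
$\xi=X^i$. Split
\[
\phi\nabla\chi-\phi'\nabla\chi'
=\phi\,(\nabla\chi-\nabla\chi')+(\phi-\phi')\nabla\chi' .
\]
Choosing $q=V^i$ in \eqref{eq:phi} and using \eqref{eq:masses}, we get
$0\le\phi\le C\varepsilon|V|$ on $S_t$. By \eqref{eq:weights}, the first
summand has length at most $Cp^2\varepsilon\rho|W|$. Its contribution to
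$J_3$ is at most $Cp^2\varepsilon\dot\cE$.

The second summand vanishes unless both labels are in $S_t$, and
$|\nabla\chi'|\le Cp\sqrt{\chi'\rho}$. Apply Lemma~\ref{lem:min}(ii). The
part $2\varepsilon|W|$ of that bound contributes at most
$Cp\varepsilon\dot\cE$. The other part contributes at most $Cp$ times the
integral of
\begin{equation}\label{eq:triple}
M\bar\psi\Delta\cdot\sqrt{\chi'\rho}\;|W|\,\big(|u-u''|+|u'-u''|\big)
\end{equation}
against $\mu\otimes\mu\otimes\omega_t$, with $z,z'\in S_t$. By
Lemma~\ref{lem:three} and \eqref{eq:Qlower},
\[
M\bar\psi\Delta\le\gamma\min\{\bar\psi,\psi(\xi-\xi''),\psi(\xi'-\xi'')\}.
\]
Hence \eqref{eq:triple} is at most
\[
\gamma\Big[\rho\,\bar\psi\,|W|^2+\chi\,\psi(\xi-\xi'')|u-u''|^2
+\chi'\,\psi(\xi'-\xi'')|u'-u''|^2\Big].
\]
In each term one of the three labels does not appear. Integrating it out
gives a factor at most $m$, by \eqref{eq:masses}. We conclude that
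\begin{equation}\label{eq:J3}
J_3\le Cp^2\varepsilon\,\dot\cE+Cp\varepsilon\,\cQ .
\end{equation}

\emph{Step 4: conclusion.}
Add \eqref{eq:J2}, \eqref{eq:J1} and \eqref{eq:J3}. For small $c_0$,
\begin{equation}\label{eq:Lyap}
\dot\cF+\frac12\iint\min(\chi,\chi')\,\fe+\frac1{16}\cQ
\le C(\sigma^{-1}+p^2\varepsilon)\dot\cE .
\end{equation}
Consider a pair with $|V|\ge|V'|\ge2$. If $|W|\le1/p$, then
$\chi\le(1+\frac1{2p})^p\chi'\le2\chi'$. If $|W|>1/p$, then for small $c_0$
\[
|u-u'|\ge|W|-4\sqrt d\,\varepsilon\ge|W|/2 ,
\]
and $\chi'\ge1$ gives $\chi\fe\le4\Lambda\chi\chi'\bar\psi|u-u'|^2$.
Therefore
\[
\dot\cR\le2\iint\min(\chi,\chi')\,\fe+4\Lambda\cQ .
\]
Integrate \eqref{eq:Lyap} over $[0,t_*]$ and use $\cF(0)=0\le\cF(t_*)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Choose $\sigma=C_4p$ with $C_4=\max\{1,16C_2C_3\}$. Then
$\gamma=16C_4pP/\theta_0$. Let $c_2=\min\{c_0,1/(16C_2C_3)\}$. As long as
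\begin{equation}\label{eq:boot}
p^3\gamma\,m(t)\le c_2,
\end{equation}
Lemma~\ref{lem:key} gives $C_2p\,\cR(t)\le\cE(t)/8$. Lemma~\ref{lem:balance}
then yields
\begin{equation}\label{eq:moment}
\int G(V_t)+\frac18\cE(t)\le C_2p\,Y(1),\qquad m(t)\le Cp^2Y(1).
\end{equation}
If $c_1$ is small, \eqref{eq:small} and \eqref{eq:moment} improve
\eqref{eq:boot} to $p^3\gamma m(t)\le c_2/2$. The improved bound also holds
at $t=0$, since $m(0)=2Y(1)$. By continuity of $m$, \eqref{eq:moment} holds
on $[0,T]$. Finally, $\rho\ge2^p$ where $|V|>2R=B$, so
$Y(B)\le2^{-p}\big(m(T)+\cE(T)\big)$.
\end{proof}

\section{Spatial confinement and flocking for comparable kernels}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:comparable}]
Constants may now depend on the quantities listed in the theorem. Fix $T>0$
and put
\[
D_*=\max_{t\le T}D(t),\qquad P=\Psi(D_*).
\]
Since $\Psi$ is unbounded, Lemma~\ref{lem:char} reduces the theorem to a
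bound on $P$ that is independent of $T$. We may thus assume that $P$ is
larger than any given constant. From $\psi(r)\ge1/(1+r)$ we get
$P\ge\log(1+D_*)$, and hence $\psi(D_*)\ge e^{-P}$.

\emph{Step 1: the forcing is negligible at late times.}
Let
\[
\tau(t)=\frac\lambda2\int_0^t\psi(D(s))\dd s .
\]
By \eqref{eq:energy}, $\sqrt\cV\le U(0)e^{-2\tau}$. Let $T_1$ be the time at
which $\tau=P$, or $T_1=T$ if $\tau(T)<P$. Since
$\dot\tau\ge\frac\lambda2e^{-P}$ on $[0,T]$,
\begin{equation}\label{eq:late}
T_1\le\frac2\lambda Pe^P,\qquad
\int_{T_1}^T\sqrt\cV\dd t\le\frac{U(0)}\lambda\,e^{-P}.
\end{equation}

\emph{Step 2: rescaling.}
On $[0,T_1]$ define
\[
\theta(t)=P^{3/4}\max\{e^{-\tau(t)},P^{-1}\},\qquad\widehat V=V/\theta .
\]
Then $\dot X=\theta\widehat V$ and $\theta\ge\theta_0:=P^{-1/4}$. Because
$\int\widehat V=0$, the rescaled velocity solves the second equation in
\eqref{eq:scaled} with the kernel
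$\widehat\Phi=\Phi+(\dot\theta/\theta)\Id$. We have
$-\frac\lambda2\psi(D)\le\dot\theta/\theta\le0$, so $\widehat\Phi$ satisfies
\eqref{eq:C} with $\lambda/2$ in place of $\lambda$. From now on $A,B$ and
$Y$ refer to this rescaled system on $[0,T_1]$. For large $P$ we have
$|\widehat V_0|\le1$. The energy identity gives
\[
Y(1)\le2\int|\widehat V_0|^2\le2U(0)^2P^{-3/2}.
\]

\emph{Step 3: two applications of Proposition~\ref{prop:gain}.}
First take $p=P^{1/25}$. Then $p^6PY(1)/\theta_0\le2U(0)^2P^{-1/100}$, so
\eqref{eq:small} holds for large $P$. Hence
\[
Y(B)\le C\,2^{-P^{1/25}} .
\]
Next apply the proposition to $\widehat V/B$, with $B\theta$ in place of
$\theta$ and with $p=4P$. Condition \eqref{eq:small} holds again for large
$P$, because $Y(B)$ is smaller than any power of $1/P$. We obtain
\begin{equation}\label{eq:tiny}
Y(B^2)\le CP^2\,2^{-4P}\le e^{-2P}.
\end{equation}

\emph{Step 4: the bound along each characteristic.}
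Fix a label, and consider a time at which $|\widehat V|\ge AB^2$. By
Lemma~\ref{lem:slow}, the agents with $|\widehat V'|\le B^2$ can only
decrease $|\widehat V|^2$. The others are controlled by the first inequality
in \eqref{eq:crude}. At almost every such time,
\[
\frac{\mathrm d}{\mathrm dt}|\widehat V|^2\le\frac\Lambda2Y(B^2).
\]
By \eqref{eq:late} and \eqref{eq:tiny},
$|\widehat V|^2\le A^2B^4+CPe^{-P}\le C$ on $[0,T_1]$. In the original
variables,
\begin{equation}\label{eq:Utheta}
U(t)\le C\theta(t)\qquad(0\le t\le T_1).
\end{equation}

\emph{Step 5: closing the estimate.}
For $t\le T_1$, \eqref{eq:PsiD} and \eqref{eq:Utheta} give
\[
\Psi(D(t))\le\Psi(D(0))+CP^{3/4}\int_0^P\max\{e^{-\tau},P^{-1}\}\dd\tau
\le CP^{3/4}.
\]
For $T_1\le t\le T$ the same bound follows from \eqref{eq:char} with
$s=T_1$, together with \eqref{eq:late} and \eqref{eq:Utheta}. Taking the
maximum over $t\le T$ yields $P\le CP^{3/4}$. Hence $P\le C$.
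\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
Set $X_\infty=X_0+\int_0^\infty V_t\dd t$ and use \eqref{eq:flock}. The law
of $(X_t,X_\infty)$ under $\mu$ is an admissible coupling.
\end{proof}

\section{A countably atomic sharpness theorem}\label{sec:sharp}
\begin{theorem}[Optimality of the exponent $2/3$]\label{thm:sharp}
Let $d\ge3$ and $\beta>2/3$. There are $\Lambda>0$ and an even $C^\infty$
function $\Phi$ on $\R^d$, with values in the symmetric matrices, such that
\begin{equation}\label{eq:kernel}
\tfrac12\psi(|y|)\,\Id\le\Phi(y)\le\Lambda\,\Id ,
\end{equation}
and the following hold for the kernel $\Phi(x-x')$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a countably atomic solution with bounded initial positions
and velocities for which $\inf_{t\ge0}\cV(t)>0$ and $D(t)\to\infty$.
\item There are $c>0$ and a sequence of solutions of \eqref{eq:particles},
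with uniformly bounded initial data, for which $\cV\ge c$ on $[0,T_N]$ and
$T_N\to\infty$ along the sequence.
\end{enumerate}
For $d=2$, both statements hold with time-dependent matrices
$\Phi_t(z,z')$ satisfying \eqref{eq:B}.
\end{theorem}

The construction proceeds in stages. In each stage a moving group is split
into two halves of equal mass. One half is brought to rest, and the other
receives almost all of the energy. We first build a planar solution with
time-dependent matrices, and then realize these matrices by one smooth
kernel.

\begin{proof}
\emph{Parameters.}
Identify the plane with $\mathbb C$. Choose $\delta\in(0,1/2)$ with
\begin{equation}\label{eq:delta}
\beta\big(\tfrac32-\delta\big)\ge1+2\delta ,
\end{equation}
which is possible because $\beta>2/3$. The labels are
$0,\pm1,\pm2,\dots$, together with two massless labels $\pm\infty$. The
masses are $m_0=1/2$ and $m_{\pm n}=2^{-n-2}$. Thus the labels $j>n$ have
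total mass $m_n$. Put
\[
a_n=\frac{2^{-\delta n}}{10},\qquad t_1=0,\qquad
s_n=t_n+\frac{a_n}{m_n},\qquad t_{n+1}=s_n+\frac1{a_nm_n}.
\]
Stage $n$ is the interval $[t_n,t_{n+1}]$. Let $\epsilon_n=a_n^2m_n$. Choose
a smooth function $\epsilon(t)$ with values in $[\epsilon_n,4\epsilon_n]$ in
stage $n$ and equal to $\epsilon_n$ on $[s_n,t_{n+1}]$. Since
$\sum a_n<\infty$, the decreasing function
$E(t)=\exp(-\int_0^t\epsilon)$ is bounded below by a positive constant.

We look for matrices of the form
\[
\Phi_{jl}(t)=\epsilon(t)\Id+S_{jl}(t),\qquad S_{jl}=S_{lj}=S_{-j,-l}\ge0,
\]
and for velocities $V_j=E(t)w_j$ with $w_{-j}=-w_j$. The mean velocity is
zero, so \eqref{eq:model} reduces to
\begin{equation}\label{eq:w}
\dot w_j=\sum_lm_lS_{jl}(w_l-w_j).
\end{equation}
The equation for $w_0=0$ holds by symmetry. Initially $X_j=w_j=L_1$ for all
$j\ge1$, where $L_1>0$ is a large real number, and $X_{-j}=-X_j$. The
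constants $c,C$ below do not depend on $n$ or $L_1$.

At time $t_n$ we shall have $w_j=0$ for $0\le j<n$, and $w_j=L_n>0$ for
$j\ge n$. In stage $n$ all labels $j>n$ share one velocity $w_+$, and we
write $w_-=w_n$. We put $S_{jl}=(1-\epsilon)\Id$ for $j,l>n$. Matrices that
are not specified below, directly or by symmetry, are zero.

For $\eta\in\mathbb C\setminus\{0\}$ let $K^\pm(\eta)=a_n^{-1}g\otimes g$,
where $g=(a_n\pm i)\eta/|\eta|$ is viewed as a real vector. Then
\begin{equation}\label{eq:K}
0\le K^\pm(\eta)\le\frac2{a_n}\Id,\qquad K^\pm(\eta)\eta=(a_n\pm i)\eta .
\end{equation}
These matrices turn a relative velocity with little loss of speed. Fix a
smooth increasing bijection $\alpha$ of $[0,1]$ with $\alpha(1/2)=1/2$, all
of whose derivatives vanish at the endpoints.

\emph{First phase: splitting the group.}
On $[t_n,s_n]$ set
\[
\varphi_n=\arctan e^{\pi a_n/2},\qquad
\varphi(t)=\varphi_n\,\alpha\Big(\frac{t-t_n}{s_n-t_n}\Big).
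\]
Let $b(t)\in[0,1]$ be smooth, equal to $1-\epsilon(t)$ on the first half of
the interval, and zero near $s_n$. Put
$\varpi=\dot\varphi+m_nb\sin2\varphi\ge0$. For $j>n$ define
\[
S_{nj}=b\,\Id,\qquad S_{0j}=2\varpi K^-(e^{i\varphi}),\qquad
S_{0n}=2\varpi K^+(e^{-i\varphi}).
\]
By \eqref{eq:K}, the system \eqref{eq:w} is solved by
\[
w_\pm=re^{\pm i\varphi},\qquad
\dot r/r=-a_n\varpi-2m_nb\sin^2\varphi,\qquad r(t_n)=L_n .
\]
We have $\varpi\le Cm_n/a_n$. Hence $\|S_{0j}\|$ and $\|S_{0n}\|$ are at most
$Cm_n/a_n^2\le C$, and $e^{-Ca_n}L_n\le r\le L_n$.

\emph{Second phase: transferring the energy.}
On $[s_n,t_{n+1}]$ set $\ell_n=r(s_n)\cos\varphi_n$ and, for $j>n$,
\[
\vartheta(t)=\frac\pi2\Big[1-\alpha\Big(\frac{t-s_n}{t_{n+1}-s_n}\Big)\Big],
\qquad S_{nj}=\frac{|\dot\vartheta|}{2m_n}K^+(e^{i\vartheta}).
\]
These matrices are bounded, because $|\dot\vartheta|\le Ca_nm_n$. By
\eqref{eq:K}, the system \eqref{eq:w} is solved by
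\begin{equation}\label{eq:phase2}
w_\pm=\ell_n\big(1\pm e^{(a_n+i)\vartheta}\big).
\end{equation}
This matches the first phase at $s_n$, by the choice of $\varphi_n$. At time
$t_{n+1}$ we get $w_-=0$ and
\[
w_+=L_{n+1}:=2\ell_n=\sqrt2\,L_n\,e^{O(a_n)} .
\]
This closes the induction. All matrices and velocities are smooth in $t$,
and
\[
cL_12^{n/2}\le L_n\le CL_12^{n/2}.
\]
Throughout stage $n$ we have $|w_+|\ge cL_n$. Therefore
\begin{equation}\label{eq:Vlower}
\cV(t)\ge m_nE(t)^2|w_+|^2\ge cL_1^2\qquad\text{for all }t\ge0 .
\end{equation}

\emph{Separation and the lower bound on the matrices.}
Put $\varrho_n=L_12^{(3/2-\delta)n}$ and $x_n=\Re X_\infty(t_n)$. The real
parts of $w_+$, and of $w_-$ in the first phase, are positive. In the second
phase, $a_n\le1/10$ and \eqref{eq:phase2} give $\Re w_-\ge\ell_n/6$ on the
first half of the interval and $\Re w_-\ge-\ell_n/100$ on the second half.
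As $E$ is decreasing,
\begin{equation}\label{eq:sepA}
\Re X_j(t)>x_n\qquad(j\ge n,\ t>t_n).
\end{equation}
In stage $n$, the vector $w_+-w_-$ lies in the closed first quadrant. Its
real part is at least $cL_n$ on the second half of the second phase. So the
agent $n$ stops at least $cL_n/(a_nm_n)\ge c\varrho_{n+1}$ to the left of
$x_{n+1}$. Together with \eqref{eq:sepA} and $x_1=L_1$, this gives
\begin{equation}\label{eq:sepB}
\Re X_l(t)\le x_n-c\varrho_n\qquad(l<n,\ t\ge t_n).
\end{equation}
The imaginary part of $w_+-w_-$ is at least $cL_n$ on the second quarter of
the first phase. Since $L_na_n/m_n\ge c\varrho_n$,
\begin{equation}\label{eq:sepC}
\Im(X_j-X_n)(t)\ge c\varrho_n\qquad
\big(j>n,\ \tfrac12(t_n+s_n)\le t\le t_{n+1}\big).
\end{equation}
In particular, $D(t)\to\infty$.

Consider in stage $n$ a pair of distinct labels, at least one of modulus
$\ge n$. By \eqref{eq:sepA}--\eqref{eq:sepC} and symmetry, either
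$\Phi_{jl}=\Id$ or $|X_j-X_l|\ge c\varrho_n$. In the second case,
\eqref{eq:delta} gives
\[
\psi(|X_j-X_l|)\le(cL_1)^{-\beta}2^{-(1+2\delta)n}\le\epsilon_n ,
\]
provided $L_1$ is large. Fix such an $L_1$. For all these pairs,
\begin{equation}\label{eq:bounds}
\psi(|X_j-X_l|)\,\Id\le\Phi_{jl}\le C\,\Id .
\end{equation}
The remaining pairs have zero relative velocity. For $d=2$ we may replace
their matrices by $\Id$ without changing the motion. This proves (i) in the
plane.

\emph{The curves of relative positions.}
For $j\ne l$ let $Z_{jl}(t)=X_j(t)-X_l(t)\in\mathbb C$, restricted to the
closure of the set of times at which $V_j\ne V_l$. We claim that this is an
injective curve on an interval, with nonzero velocity in the interior. By
symmetry it suffices to treat two cases.

Suppose $j\ge1$ and $l\le0$. The velocities of the positive labels lie in
the convex sector
\[
-\tfrac\pi2-\arctan\tfrac1{10}\le\arg w\le\arctan e^{\pi/20}.
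\]
For $w_-$ in the second phase, this follows from
$w_-=-\ell_n\int_0^\vartheta(a_n+i)e^{(a_n+i)s}\dd s$. The sector has
opening less than $\pi$ and contains $w_j-w_l=w_j+w_{-l}$. So a linear
functional is strictly increasing along the curve.

Suppose $j>l\ge1$. From $t_l$ until $t_j$, the relative velocity lies in the
closed first quadrant and is nonzero after $t_l$. If $j$ is finite, then in
stage $j$ the imaginary part of $Z_{jl}$ strictly decreases, and its real
part exceeds its value at $t_j$ by \eqref{eq:sepA}. This proves the claim.

Each curve is proper, by \eqref{eq:sepA} and \eqref{eq:sepB}. Near an
endpoint at which its velocity vanishes, $\Phi_{jl}$ is constant: it is
$\Id$ at the start and $\epsilon_k\Id$ at the end, where
$k=\max(|j|,|l|)$. Consequently, near any point of the plane, the assignment
\begin{equation}\label{eq:assign}
Z_{jl}(t)\longmapsto\Phi_{jl}(t)
\end{equation}
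extends to a smooth function with values in the symmetric matrices.

\emph{A single smooth kernel.}
Let $d\ge3$. Extend all matrices by the identity on the orthogonal
complement of the plane. Give the agents the constant third coordinates
\[
\eta_0=0,\qquad\eta_{\pm j}=\pm(1+4^{-j}),\qquad\eta_{\pm\infty}=\pm1,
\]
and let any further coordinates vanish. We need a smooth even $\Phi$
satisfying \eqref{eq:kernel} and
\begin{equation}\label{eq:match}
\Phi(X_j-X_l)(V_j-V_l)=\Phi_{jl}(t)(V_j-V_l)\qquad\text{for all }j,l,t .
\end{equation}
Take $\Lambda$ larger than the constant in \eqref{eq:bounds} and larger than
$1$. Conditions \eqref{eq:kernel} and \eqref{eq:match} are pointwise,
convex, and invariant under $\Phi(y)\mapsto\Phi(-y)$. By a partition of
unity and symmetrization, it suffices to satisfy them near each point
$y^0\in\R^d$. Let $\eta$ be the third coordinate of $y^0$.

By uniqueness of expansions in base four, the height $\eta_j-\eta_l$
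determines a pair with $j\ne l$, up to the exchange $(j,l)\mapsto(-l,-j)$.
This exchange leaves \eqref{eq:assign} unchanged. The set of all heights is
compact. There are three cases.
\begin{itemize}
\item If $\eta$ is not a height, take $\Phi=\Id$ near $y^0$.
\item Suppose $\eta=0$. Pairs of distinct labels with height near zero have
labels of the same sign and large modulus. By
\eqref{eq:sepA}--\eqref{eq:sepC}, such a pair has $\Phi_{jl}=\Id$ whenever
its planar distance is at most $|y^0|+1$. Again take $\Phi=\Id$.
\item Suppose $\eta=\eta_j-\eta_l\ne0$. Up to the exchange above, every pair
with a sufficiently close height is obtained from $(j,l)$ by replacing
infinite labels with labels of the same sign and modulus at least $n$, where
$n$ is as large as we wish. Before $t_n$, such a pair has the same planar
curve and matrices as $(j,l)$. After $t_n$, if a label was replaced, its
planar distance exceeds $|y^0|+1$ by \eqref{eq:sepA} and \eqref{eq:sepB}. So
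a local extension of \eqref{eq:assign}, independent of the other
coordinates, satisfies \eqref{eq:match} for all these pairs. If the planar
part of $y^0$ lies on the curve, \eqref{eq:bounds} and continuity give
\eqref{eq:kernel} near $y^0$. Otherwise take $\Phi=\Id$.
\end{itemize}
This proves (i) for $d\ge3$.

\emph{Finite systems.}
Move all the mass of the labels $j>n$ to the label $\infty$, and do the same
for the negative labels. The remaining trajectories solve a finite system on
$[0,t_{n+1}]$, with the same kernel and the same variance. All masses are
multiples of $2^{-n-2}$. Splitting the atoms into coincident agents gives a
solution of \eqref{eq:particles} with $N=2^{n+2}$. By \eqref{eq:Vlower},
this proves (ii) with $T_N=t_{n+1}$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}
The loss of the maximum principle does not by itself lower the flocking
threshold. For comparable kernels the threshold is the scalar one,
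$\beta=1$, however large the ratio of the eigenvalues. It drops to $2/3$
when distant agents may keep an interaction of order one in some direction.
In both classes the critical exponent itself gives flocking.

Several questions are not settled here. The solution in
Theorem~\ref{thm:sharp} is atomic, and we do not know whether a strong
solution of \eqref{eq:euler} can behave in the same way. Its kernel is
smooth and translation invariant, but we claim neither rotation invariance
nor global bounds on its derivatives. In the plane, our example uses
time-dependent matrices. It would also be interesting to find the threshold
under an upper bound with a decay exponent strictly between $0$ and $\beta$,
and to extend Theorem~\ref{thm:comparable} to arbitrary nonintegrable
weights. Finally, our clustering functional uses a bound on the diameter
over a finite time interval. A localized version would be needed to treat
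matrix kernels with the noncompact data of \cite{Markou}.

\section{Declaration of generative AI use}
The arguments and the text of this manuscript were produced by an AI system,
Claude (Anthropic). They have not been independently verified.

\begin{thebibliography}{99}
\bibitem{Bony} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles
discrets de l'\'equation de Boltzmann en dimension 1 d'espace,
\emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1987).

\bibitem{CFRT} J. A. Carrillo, M. Fornasier, J. Rosado and G. Toscani,
Asymptotic flocking dynamics for the kinetic Cucker--Smale model,
\emph{SIAM J. Math. Anal.} 42 (2010), 218--236.

\bibitem{CD} A. Chambolle and J. Darbon, On total variation minimization and
surface evolution using parametric maximum flows,
\emph{Int. J. Comput. Vis.} 84 (2009), 288--307.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks,
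\emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{DS} H. Dietert and R. Shvydkoy, On Cucker--Smale dynamical systems
with degenerate communication, arXiv:1903.00094.

\bibitem{Glimm} J. Glimm, Solutions in the large for nonlinear hyperbolic
systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker--Smale
flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} 7 (2009),
297--325.

\bibitem{HT} S.-Y. Ha and E. Tadmor, From particle to kinetic and
hydrodynamic descriptions of flocking, \emph{Kinet. Relat. Models} 1 (2008),
415--435.

\bibitem{HJBV} T. D. Hocking, A. Joulin, F. Bach and J.-P. Vert,
Clusterpath: an algorithm for clustering using convex fusion penalties,
\emph{Proc. 28th International Conference on Machine Learning} (2011).

\bibitem{Jond} H. B. Jond, Directional bounded-confidence Cucker--Smale
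flocking, arXiv:2611.02173.

\bibitem{LT} T. M. Leslie and C. Tan, Finite- and infinite-time cluster
formation for alignment dynamics on the real line, arXiv:2307.13626.

\bibitem{Markou} I. Markou, Weak and sharp stretched-exponential flocking in
the kinetic Cucker--Smale model with noncompactly supported initial data,
arXiv:2611.02232.

\bibitem{PP} J. Peszek and D. Poyato, Measure solutions to a kinetic
Cucker--Smale model with singular and matrix-valued communication, preprint
(2022).

\bibitem{ST} R. Shu and E. Tadmor, Anticipation breeds alignment,
\emph{Arch. Ration. Mech. Anal.} 240 (2021), 203--241; arXiv:1905.00633.

\bibitem{Shv} R. Shvydkoy, On kinetic alignment models with rough
communication kernel, arXiv:2610.41047.

\bibitem{T21} E. Tadmor, On the mathematics of swarming: emergent behavior
in alignment dynamics, \emph{Notices Amer. Math. Soc.} 68 (2021), 493--503;
arXiv:2102.09134.

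\bibitem{T23} E. Tadmor, Swarming: hydrodynamic alignment with pressure,
\emph{Bull. Amer. Math. Soc.} 60 (2023), 285--325; arXiv:2208.11786.
\end{thebibliography}

\end{document}
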